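# A short proof of small data global existence and decay for relativistic Chern–Simons equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chae and Oh proved global existence and $t^{-1}$ decay for the massive Chern–Simons–Higgs and Chern–Simons–Dirac equations, with a general gauge group and small compactly supported data. We give a short proof. The commutator terms that cause logarithmic losses in their argument are strong null forms. For the Dirac equation this becomes true after a quadratic shift of the connection. The theorem then follows from a single inequality, $\mathcal E'\le Cs^{-2}\mathcal E^2$. The proof needs one derivative fewer and gives uniformly bounded energies.

## 1. Introduction

### The equations

We work on $\mathbb R^{1+2}$ with metric $\eta=\operatorname{diag}(-1,1,1)$, time $t=x^0$, and $\epsilon_{012}=1$. Greek indices run over $0,1,2$, the index $j$ runs over $1,2$, and repeated indices are summed.

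Let $G$ be a Lie group whose Lie algebra $\mathfrak g$ has an Ad-invariant inner product. Let $V$ be a finite-dimensional unitary representation of $G$. We write $\langle\cdot,\cdot\rangle$ for the real part of its Hermitian product. Define $B:V\times V\to\mathfrak g$ by
$$\langle B(u,v),\xi\rangle_{\mathfrak g}=\langle \xi u,v\rangle\qquad(\xi\in\mathfrak g).$$
This map is real bilinear, antisymmetric and $G$-equivariant.

A $\mathfrak g$-valued one-form $A$ defines $D_\mu=\partial_\mu+A_\mu$, with curvature $F_{\mu\nu}=\partial_\mu A_\nu-\partial_\nu A_\mu+[A_\mu,A_\nu]$. Fix real numbers $\kappa,m\ne0$. We couple the Chern–Simons equation
$$F_{\mu\nu}=\kappa^{-1}\epsilon_{\mu\nu\lambda}J^\lambda \tag{CS}$$
to one of two equations for a $V$-valued field $\phi$.

The *Higgs equation* is
$$D^\mu D_\mu\phi-m^2\phi=U(\phi),\qquad J_\mu=2B(\phi,D_\mu\phi). \tag{H}$$
Here $U=\frac12\operatorname{grad}\mathcal V$, where $\mathcal V$ is any $G$-invariant real polynomial on $V$ with no terms of degree less than four. This includes the abelian and non-abelian self-dual models of [2], where $m^2=v^4/\kappa^2$ with $v\neq0$.

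The *Dirac equation* is
$$i\gamma^\mu D_\mu\phi+m\phi=0,\qquad J_\mu=B(\phi,i\gamma^0\gamma_\mu\phi). \tag{D}$$
Here $V=\mathbb C^2\otimes V_0$ and $G$ acts on $V_0$. The matrices $\gamma^0=\sigma_3$, $\gamma^1=i\sigma_2$, $\gamma^2=-i\sigma_1$ act on $\mathbb C^2$, where the $\sigma$'s are the Pauli matrices.

Initial data are $(A_j,\phi,D_0\phi)|_{t=0}=(a_j,\phi_0,\phi_1)$ for (H), and $(A_j,\phi)|_{t=0}=(a_j,\phi_0)$ for (D). They must satisfy the constraint $F_{12}=\kappa^{-1}J^0$. We write $D^\alpha$ for a word of length $|\alpha|$ in the spatial derivatives $D_1,D_2$.

**Theorem.** *Fix $R>0$ and an integer $N\ge3$. There are $\delta_0,C>0$, depending only on $R$, $N$ and the equations, with the following property. Take smooth initial data satisfying the constraint, with $\phi_0,\phi_1$ supported in $\{|x|\le R\}$ and*
$$\sum_{|\alpha|\le N+1}\|D^\alpha\phi_0\|_{L^2}+\sum_{|\alpha|\le N}\|D^\alpha\phi_1\|_{L^2}\le\delta\le\delta_0. \tag{1}$$
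*In case (D), omit $\phi_1$. Then (CS), coupled to (H) or (D), has a smooth solution on $\mathbb R^{1+2}$ with these data. It is unique up to a smooth gauge transformation, and*
$$|\phi(t,x)|+\sum_{\mu}|D_\mu\phi(t,x)|\le \frac{C\delta}{1+|t|}. \tag{2}$$
*Moreover, the order-$N$ energy $\mathcal E$ defined in Section 4 satisfies $\sup_s\mathcal E(s)\le C\delta^2$.*

No smallness or decay of $a$ is assumed.

### Previous results and what is new

For $N=4$, the existence, uniqueness and decay assertions are the two main theorems of Chae and Oh [2]. Theirs is the only earlier proof I know of. Large data global existence for the abelian Higgs model is due to Chae–Choe [1] and Selberg–Tesfahun [11]. Wei–Yang [12] proved large data decay for the massless abelian model with a defocusing power nonlinearity. Oh–Pusateri [8] proved small data decay and scattering for Chern–Simons–Schrödinger, using a cubic null structure in the Coulomb gauge.

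The central difficulty in [2] is called *anomalous commutation*. The commutator of a covariant Lorentz field with $D^\mu D_\mu$ is estimated there using the scaling derivative $x^\mu D_\mu\phi$, which does not decay. The resulting energy bounds grow logarithmically. Closing the argument then takes an ODE estimate along rays, weighted covariant interpolation inequalities, and a hierarchy of bootstrap assumptions.

We show that this loss does not occur. There are two new observations.

1. For (H), the cubic commutator terms with growing coefficients are antisymmetric in two derivatives. The growing coefficient can therefore be absorbed exactly into Lorentz fields, without using scaling.
2. For (D), the same holds after replacing $A$ by $A-J/(2\kappa m)$.

The ODE argument, the interpolation and the hierarchy are then unnecessary. The local theory is also shorter. We use one semilinear symmetric hyperbolic system on one foliation, where [2] uses Uhlenbeck's gauge theorem and two evolution gauges. The case $N=3$ and the uniform energy bound go beyond [2].

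The tools are classical. Energy and Sobolev estimates on hyperboloids are due to Klainerman [6]. Their covariant use, together with squaring the Dirac operator, follows Psarelli [9] and [2]. Identity (9) is the covariant form of the strong null form identity of Klainerman [7] and Georgiev [4]. Identity (7) is Gordon's decomposition [5]. First-order formulations in the temporal gauge are familiar from Yang–Mills theory [3]. The only results we quote are two textbook facts on symmetric hyperbolic systems, stated in Section 5.

### Conventions

All multilinear and polynomial maps of the fields are over $\mathbb R$, have constant coefficients, and are $G$-equivariant. Polynomials are sums of multilinear maps, by polarization. For such a multilinear map $M$ and any $G$-connection $\nabla$, equivariance gives the Leibniz rule
$$\nabla_\mu M(u_1,\dots,u_d)=\sum_i M(u_1,\dots,\nabla_\mu u_i,\dots,u_d).$$
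Connections act on $\mathfrak g$-valued functions by the adjoint action. Tensors are differentiated componentwise in Cartesian coordinates. Implicit constants depend only on $R$, $N$ and the equations.

## 2. A common form for the two systems

**Lemma 1.** *Each of (H) and (D) implies $D^\mu J_\mu=0$, whether or not (CS) holds.*

*If (CS) also holds, there is a connection $\nabla_\mu=D_\mu-W_\mu(\phi)$, with curvature $K_{\mu\nu}$, such that*
$$L\phi=P(\phi),\qquad L:=\nabla^\mu\nabla_\mu+2W^\mu\nabla_\mu-m^2, \tag{3}$$
$$K_{\mu\nu}=\epsilon_{\mu\nu\lambda}\,\beta(\phi,\nabla^\lambda\phi)+Q_{\mu\nu}(\phi). \tag{4}$$
*Here $\beta$ is bilinear, $W_\mu$ and $Q_{\mu\nu}$ are homogeneous polynomials of degrees two and four, and $P$ is a polynomial with no terms of degree less than three. These maps depend only on the equations.*

*Proof.* **Higgs.** Invariance of $\mathcal V$ gives $B(\phi,U(\phi))=0$. By antisymmetry of $B$,
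$$D^\mu J_\mu=2B(D^\mu\phi,D_\mu\phi)+2B(\phi,m^2\phi+U(\phi))=0.$$
Take $W=0$, $Q=0$, $\beta=2B/\kappa$ and $P=U$.

**Dirac.** Put $c_\mu=i\gamma_\mu$ and $b(u,v)=B(u,\gamma^0v)$. The Pauli relations give
$$c_\mu c_\nu=\eta_{\mu\nu}+\epsilon_{\mu\nu\lambda}c^\lambda,\qquad c_\mu^*\gamma^0=-\gamma^0c_\mu. \tag{5}$$
These matrices commute with the action of $G$. Since $\gamma^0$ is Hermitian and $\gamma^0c_\mu$ is anti-Hermitian, $b(u,v)$ is antisymmetric and $b(u,c_\mu v)$ is symmetric in $u,v$.

Equation (D) reads $c^\nu D_\nu\phi=-m\phi$, with $J_\mu=b(\phi,c_\mu\phi)$. Hence
$$D_\nu J_\mu=2b(\phi,c_\mu D_\nu\phi). \tag{6}$$
In particular, $D^\mu J_\mu=-2m\,b(\phi,\phi)=0$. By (5) and (6),
$$-mJ_\mu=b(\phi,c_\mu c_\nu D^\nu\phi)=b(\phi,D_\mu\phi)+\tfrac12\epsilon_{\mu\nu\lambda}D^\nu J^\lambda. \tag{7}$$

Set $W_\mu=J_\mu/(2\kappa m)$ and $\beta=-b/(\kappa m)$. Substituting (7) in (CS), and recalling that $\epsilon^{012}=-1$, we obtain
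$$F_{\mu\nu}=\epsilon_{\mu\nu\lambda}\beta(\phi,D^\lambda\phi)+D_\mu W_\nu-D_\nu W_\mu.$$
The curvature of $\nabla=D-W$ is $F_{\mu\nu}-D_\mu W_\nu+D_\nu W_\mu+[W_\mu,W_\nu]$. This proves (4), with
$$Q_{\mu\nu}=\epsilon_{\mu\nu\lambda}\beta(\phi,W^\lambda\phi)+[W_\mu,W_\nu].$$

Squaring the Dirac equation gives $m^2\phi=D^\mu D_\mu\phi+\frac12c^\mu c^\nu F_{\mu\nu}\phi$. Also $\nabla^\mu W_\mu=D^\mu W_\mu=0$, so $D^\mu D_\mu-m^2=L+W^\mu W_\mu$. Thus (3) holds with
$$P(\phi)=-\frac1{2\kappa}\epsilon_{\mu\nu\lambda}c^\mu c^\nu J^\lambda\phi-W^\mu W_\mu\phi.\qquad\square$$

Sections 3 and 4 use only (3) and (4).

## 3. Commutation without loss

Put $\Omega_{\mu\nu}=x_\mu\nabla_\nu-x_\nu\nabla_\mu$. Let $\Gamma$ denote any of the six operators $\nabla_\mu$ and $\Omega_{\mu\nu}$ with $\mu<\nu$. Write $\Gamma^I$ for a word of length $|I|$ in them. We never need to reorder a word.

A *term of type $k$* is an expression
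$$p(t,x)\,M(\Gamma^{I_1}\phi,\dots,\Gamma^{I_d}\phi),$$
where $M$ is multilinear, $p$ is a scalar polynomial in the coordinates, and
$$d\ge3,\qquad \deg p\le d-3,\qquad \max_i|I_i|\le k,\qquad \sum_i|I_i|\le k+1. \tag{8}$$
In particular, cubic terms must have constant coefficients.

**Proposition 2.** *If (3) and (4) hold, then $L\Gamma^I\phi$ is a finite sum of terms of type $|I|$. The maps $M$ and polynomials $p$ do not depend on the solution.*

*Proof.* For $|I|=0$ this is (3). By the Leibniz rule, $\Gamma$ sends a term of type $k$ to a sum of terms of type $k+1$. By induction, it suffices to show that $[L,\Gamma]u$ is a sum of terms of type $k+1$ when $u=\Gamma^I\phi$ and $|I|=k$.

Write $\Gamma=X^\mu\nabla_\mu$. The coefficients $X^\mu$ are affine, and $\partial_\nu X_\mu$ is antisymmetric. We have
$$[\nabla_\nu,\Gamma]u=(\partial_\nu X^\mu)\nabla_\mu u+X^\mu K_{\nu\mu}u.$$
Applying this twice, and using $(\partial^\nu X^\mu)(\nabla_\nu\nabla_\mu+\nabla_\mu\nabla_\nu)=0$, gives
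$$\begin{aligned}[L,\Gamma]u={}&2X^\mu K_{\nu\mu}\nabla^\nu u+X^\mu(\nabla^\nu K_{\nu\mu})u+(\partial^\nu X^\mu)K_{\nu\mu}u\\&+2(\partial_\nu X^\mu)W^\nu\nabla_\mu u-2(\Gamma W^\nu)\nabla_\nu u+2X^\mu W^\nu K_{\nu\mu}u.\end{aligned}$$
In the divergence of (4), the second derivatives of $\phi$ combine into a curvature term:
$$\nabla^\nu K_{\nu\mu}=\epsilon_{\nu\mu\lambda}\Big(\beta(\nabla^\nu\phi,\nabla^\lambda\phi)+\tfrac12\beta(\phi,K^{\nu\lambda}\phi)\Big)+\nabla^\nu Q_{\nu\mu}.$$

Substitute this and (4) in the commutator. Every resulting term is multilinear in copies of $\phi$ and one copy of $u$. At most two factors are differentiated, each by a single $\Gamma$. So the last two conditions of (8) hold for type $k+1$.

Each term has degree $3$, $5$ or $7$ and an affine coefficient. The condition on $\deg p$ can therefore fail only for the cubic terms with a factor $X^\mu$. These are
$$X^\mu\epsilon_{\nu\mu\lambda}\Big(2\beta(\phi,\nabla^\lambda\phi)\nabla^\nu u+\beta(\nabla^\nu\phi,\nabla^\lambda\phi)u\Big).$$
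In both, the two derivative indices are antisymmetrized. For any pointwise bilinear product $*$, expanding the right side below shows that
$$\begin{aligned}x_\sigma(\nabla_\nu v*\nabla_\lambda w-\nabla_\lambda v*\nabla_\nu w)={}&\Omega_{\sigma\nu}v*\nabla_\lambda w-\Omega_{\sigma\lambda}v*\nabla_\nu w\\&+\nabla_\sigma v*\Omega_{\nu\lambda}w.\end{aligned}\tag{9}$$
Apply (9) with $y*z=\beta(\phi,y)z$ and with $y*z=\beta(y,z)u$. Both terms become sums of cubic terms with constant coefficients, in which two factors each carry one $\Gamma$. These are of type $k+1$. $\square$

## 4. The energy estimate

Translate time so that the data lie at $t_0=R+1$. The matter field will be supported in
$$\mathcal C=\{t\ge t_0,\ |x|\le t-1\}.$$

We use a foliation that starts at the initial plane and becomes hyperboloidal. Fix a smooth nondecreasing function $\chi$ with $\chi(t_0)=0$ and $\chi(s)=1$ for $s\ge t_0+1$. For $s\ge t_0$ put
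$$h(s,x)=\sqrt{s^2+\chi(s)|x|^2},\qquad \Sigma_s=\{t=h(s,x)\}.$$
Write $h_j=\partial_jh=\chi x_j/t$ and $h_s=\partial_sh=(s+\frac12\chi'|x|^2)/t$. The $\Sigma_s$ are spacelike and foliate $\{t\ge t_0\}$. On $\Sigma_s\cap\mathcal C$,
$$s\le t\le s^2,\qquad 1-h_jh_j\ge s^2/t^2,\qquad 0<h_s\lesssim s/t. \tag{10}$$
Indeed, $t^2\le s^2+(t-1)^2$ gives $t\le s^2$. The second bound follows from $\chi^2\le\chi$. The third holds because $|x|\le(t_0+1)^2$ wherever $\chi'\ne0$.

In this section, fields are smooth and supported in $\mathcal C$. We parametrize $\Sigma_s$ by $x$ and write $\|\cdot\|$ for the norm of $L^2(\Sigma_s,dx)$. The coordinate derivatives along $\Sigma_s$ are $\bar\partial_j=\partial_j+h_j\partial_t$.

**Lemma 3.** *Uniformly in $s$,*
$$\sup_{\Sigma_s}t^2|u|^2\lesssim\sum_{|I|\le2}\|\Gamma^Iu\|^2,\qquad \big\|t|u|^2\big\|\lesssim\sum_{|I|\le1}\|\Gamma^Iu\|^2.$$

*Proof.* Fix $s$ and regard $\chi=\chi(s)$ as a constant. On $\Sigma_s$, the field $t\bar\partial_j$ equals
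$$T_j=\chi\,(t\partial_j+x_j\partial_t)+(1-\chi)t\,\partial_j.$$
This is a combination of a boost and a translation. Its coefficients $\chi$ and $(1-\chi)t$, and their $T_1,T_2$ derivatives, are uniformly bounded on $\Sigma_s\cap\mathcal C$ by (10). So for $\rho=|u|^2$ the Leibniz rule gives
$$|T_j\rho|\lesssim\sum_{|I|\le1}|\Gamma^Iu|^2,\qquad |T_1T_2\rho|\lesssim\sum_{|I|\le2}|\Gamma^Iu|^2.$$
Since $|x|\le t$, the same bounds hold, respectively, for
$$\bar\partial_j(t\rho)=T_j\rho+\chi\frac{x_j}t\rho,\qquad \bar\partial_1\bar\partial_2(t^2\rho)=T_1T_2\rho+\chi\frac{x_1}tT_2\rho+2\chi\frac{x_2}tT_1\rho.$$
For $f\in C_c^\infty(\mathbb R^2)$, the fundamental theorem of calculus gives
$$\|f\|_{L^\infty}\le\|\partial_1\partial_2f\|_{L^1},\qquad \|f\|_{L^2}^2\le\|\partial_1f\|_{L^1}\|\partial_2f\|_{L^1}. \tag{11}$$
Apply these to the restrictions of $t^2\rho$ and $t\rho$ to $\Sigma_s$. $\square$

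Let $|\nabla u|^2=\sum_\mu|\nabla_\mu u|^2$, and define
$$e=\tfrac12(|\nabla u|^2+m^2|u|^2),\qquad q_j=\langle\nabla_0u,\nabla_ju\rangle,\qquad E[u](s)=\int_{\Sigma_s}(e+h_jq_j)\,dx.$$

**Lemma 4.** *We have $\|u\|^2+\|(s/t)\nabla u\|^2\lesssim E[u]$, and*
$$\Big|\frac d{ds}E[u]\Big|\lesssim E[u]^{1/2}\,\big\|\,|Lu|+|W||\nabla u|+|K||u|\,\big\|.$$

*Proof.* The first claim follows from (10) and
$$2(e+h_jq_j)=(1-h_jh_j)|\nabla_0u|^2+\sum_j|\nabla_ju+h_j\nabla_0u|^2+m^2|u|^2.$$
By the chain rule, the $s$-derivative of $e+h_jq_j$ at fixed $x$ is
$$h_s(\partial_te-\partial_jq_j)+\bar\partial_j(h_sq_j).$$
The last term integrates to zero. Moreover,
$$\partial_te-\partial_jq_j=-\langle\nabla_0u,Lu-2W^\mu\nabla_\mu u\rangle+\langle\nabla_ju,K_{0j}u\rangle.$$
Now use $h_s\lesssim s/t$, Cauchy–Schwarz and the first claim. $\square$

Define the gauge invariant energy
$$\mathcal E(s)=\sum_{|I|\le N}E[\Gamma^I\phi](s).$$
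Lemmas 3 and 4 give
$$|\Gamma^I\phi|\lesssim t^{-1}\mathcal E(s)^{1/2}\quad\text{on }\Sigma_s,\qquad |I|\le N-2. \tag{12}$$
Since $N\ge3$, this covers both $\phi$ and $\nabla\phi$.

**Proposition 5.** *Suppose (3) and (4) hold. Whenever $\mathcal E(s)\le1$,*
$$|\mathcal E'(s)|\le C_1s^{-2}\mathcal E(s)^2.$$

*Proof.* Consider a term of type $k\le N$ and degree $d$. Call its factors $u_1,\dots,u_d$, listed in decreasing order of their number of derivatives. Its coefficient is $O(t^{d-3})$ on $\mathcal C$.

If $u_2$ has at most $N-2$ derivatives, then (12) bounds the term by a constant times
$$t^{d-3}\big(t^{-1}\mathcal E^{1/2}\big)^{d-1}|u_1|\le s^{-2}\mathcal E\,|u_1|.$$
Here $\|u_1\|\lesssim\mathcal E^{1/2}$, because $u_1$ has at most $N$ derivatives.

Otherwise (8) gives $2(N-1)\le N+1$. Then $N=3$, the factors $u_1,u_2$ have two derivatives each, and the others have none. The term is bounded by a constant times
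$$t^{d-3}\big(t^{-1}\mathcal E^{1/2}\big)^{d-2}|u_1||u_2|\le s^{-2}\mathcal E^{1/2}\big(t|u_1|^2+t|u_2|^2\big),$$
and $\|t|u_i|^2\|\lesssim\mathcal E$ for $i=1,2$ by Lemma 3.

By Proposition 2, it follows that
$$\|L\Gamma^I\phi\|\lesssim s^{-2}\mathcal E^{3/2}\qquad(|I|\le N).$$
Next, (4) and (12) give $|W|+|K|\lesssim t^{-2}\mathcal E\le s^{-2}(s/t)\mathcal E$. So for $u=\Gamma^I\phi$ with $|I|\le N$,
$$\big\|\,|W||\nabla u|+|K||u|\,\big\|\lesssim s^{-2}\mathcal E^{3/2}.$$
Apply Lemma 4 and sum over $I$. $\square$

## 5. Proof of the theorem

We use two standard facts; see [10, Chapters 2 and 6].

**(F1) Domain of dependence.** Let $S^1,S^2$ be constant symmetric matrices with $\|\xi_jS^j\|\le|\xi|$ for all $\xi\in\mathbb R^2$, and let $Z(t,x)$ be a smooth matrix. A smooth solution of $\partial_tY=S^j\partial_jY+ZY$ in a solid backward light cone vanishes there if it vanishes on the base.

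**(F2) Semilinear existence and continuation.** Consider
$$\mathsf A^0(s,x)\partial_sY=\mathsf A^j(s,x)\partial_jY+\mathsf N(s,x,Y)$$
on $[s_0,s_1]\times\mathbb R^2$. Assume that the $\mathsf A^\mu$ are symmetric, $\mathsf A^0$ is positive definite, and $\mathsf N(s,x,0)=0$. Assume that all of these are smooth and independent of $x$ for large $|x|$. Then $C_c^\infty$ data at $s_0$ give a smooth solution which either exists on all of $[s_0,s_1]$, or exists on some $[s_0,s_*)$ and is unbounded there.

### Step 1. A first-order system

In case (H), put $\Phi=(\phi,\pi_0,\pi_1,\pi_2)$, where $\pi_\mu$ stands for $D_\mu\phi$, and set $J_\mu=2B(\phi,\pi_\mu)$. In case (D), put $\Phi=\phi$. In both cases,
$$H_{\mu\nu}:=\kappa^{-1}\epsilon_{\mu\nu\lambda}J^\lambda$$
is quadratic in $\Phi$.

In the temporal gauge $A_0=0$, the equations imply $\partial_tA_j=H_{0j}$. In case (H) they also imply
$$\partial_t\phi=\pi_0,\qquad \partial_t\pi_0=D_j\pi_j-m^2\phi-U(\phi),\qquad \partial_t\pi_j=D_j\pi_0+H_{0j}\phi.$$
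In case (D), the matter equation is
$$\partial_t\phi=-\gamma^0\gamma^jD_j\phi+im\gamma^0\phi.$$
Both systems have the form
$$\partial_tA_j=H_{0j}(\Phi),\qquad D_0\Phi=S^jD_j\Phi+\mathcal R(\Phi). \tag{13}$$
Here the $S^j$ are as in (F1) and commute with $G$, and $\mathcal R$ is an equivariant polynomial with $\mathcal R(0)=0$. In case (H) the initial value of $\Phi$ is $(\phi_0,\phi_1,D_1\phi_0,D_2\phi_0)$.

Conversely, a solution of (13) with our data solves the original equations. In case (H), we have $\partial_t(\pi_j-D_j\phi)=0$, so $\pi_\mu=D_\mu\phi$. Thus in both cases the matter equation holds and $F_{0j}=H_{0j}$. The Bianchi identity and the first assertion of Lemma 1 give
$$\partial_t(F_{12}-H_{12})=-(D_0H_{12}+D_1H_{20}+D_2H_{01})=-\kappa^{-1}D_\mu J^\mu=0.$$
The initial constraint now yields (CS).

### Step 2. Local existence along the foliation

For $Y=(A_j-a_j,\Phi)$, system (13) reads
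$$\partial_tY=S^j\partial_jY+\mathcal N(a(x),Y),\qquad \mathcal N(a,0)=0,$$
where $S^j$ is extended by zero on the connection components and $\mathcal N$ is polynomial. The difference of two smooth solutions solves a linear system as in (F1). So solutions are unique in backward light cones. Comparing with $Y=0$ shows that $Y$ vanishes outside $\mathcal C$. These conclusions apply between $\{t=t_0\}$ and any spacelike graph, since such a region contains the backward cone of each of its points, down to $t=t_0$.

In the coordinates $(s,x)$ the system becomes
$$(1+h_jS^j)\partial_sY=h_s\big(S^j\bar\partial_jY+\mathcal N(a(x),Y)\big).$$
It is symmetric hyperbolic because $h_jh_j<1$.

Fix $s_1>t_0$. To apply (F2) on $[t_0,s_1]$, we make two changes in the region $|x|>s_1^2$. We cut $a$ off to compact support. In the definition of $h$, we replace $|x|$ by $\omega(|x|)$, where $\omega$ is smooth, $\omega(r)=r$ for $r\le s_1^2$, $0\le\omega'\le1$, and $\omega$ is eventually constant.

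The modified leaves are still spacelike, so the solution given by (F2) vanishes outside $\mathcal C$. As in (10), both the original and the modified leaves with $s\le s_1$ meet $\mathcal C$ only where $|x|\le s_1^2-1$. Nothing was changed there. Extending $Y$ by zero therefore gives a solution of the unmodified system on the original leaves.

We conclude that a smooth solution exists locally in $s$, that $Y$ is supported in $\mathcal C$, and that the solution reaches $\Sigma_{s_1}$ provided $Y$ stays bounded.

### Step 3. The initial energy

We claim that $\mathcal E(t_0)\le C_0\delta^2$ when $\delta\le1$.

Let $\mathcal P_k$ be the class of finite sums of multilinear expressions $M(D^{\alpha_1}\Phi,\dots,D^{\alpha_d}\Phi)$ with $d\ge1$ and $\sum_i|\alpha_i|\le k$. Only spatial derivatives appear here. By (13), the relation $D_0D_j=D_jD_0+H_{0j}$, and induction,
$$D_0D^\alpha\Phi\in\mathcal P_{|\alpha|+1}.$$
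Hence each $D_\mu$, and each $\nabla_\mu=D_\mu-W_\mu$, maps $\mathcal P_k$ into $\mathcal P_{k+1}$.

Put $n=N$ in case (H) and $n=N+1$ in case (D). All $\nabla$-derivatives of $\phi$ of order at most $N+1$ lie in $\mathcal P_n$. In case (H), this uses $\nabla_\mu\phi=\pi_\mu\in\mathcal P_0$.

At $t=t_0$, hypothesis (1) gives $\|D^\alpha\Phi\|_{L^2}\lesssim\delta$ for $|\alpha|\le n$. The first inequality in (11), applied to $|D^\alpha\Phi|^2$, then gives $\|D^\alpha\Phi\|_{L^\infty}\lesssim\delta$ for $|\alpha|\le n-2$. In a term of $\mathcal P_n$, all factors but one have at most $\lfloor n/2\rfloor\le n-2$ derivatives. So each such term is $O(\delta)$ in $L^2$. The coefficients of the $\Gamma$'s and their derivatives are bounded on the initial support, and the claim follows.

### Step 4. Global existence and decay

By Lemma 1 and Proposition 5, we have $\mathcal E'\le C_1s^{-2}\mathcal E$ as long as $\mathcal E\le1$. Since $t_0\ge1$, this gives
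$$\mathcal E(s)\le e^{C_1}C_0\delta^2.$$
Choose $\delta_0\le1$ so that $e^{C_1}C_0\delta_0^2\le\frac12$. By continuity, the bound holds on the whole interval of existence. No constant depends on $s_1$.

By (12) and $D=\nabla+W$,
$$|\phi|+\sum_\mu|D_\mu\phi|\lesssim\delta/t.$$
In particular $\Phi$ is bounded. Integrating $\partial_tA_j=H_{0j}=O(\delta^2t^{-2})$ bounds $A-a$. Thus $Y$ is bounded, and the solution reaches $\Sigma_{s_1}$.

Since $s_1$ is arbitrary and solutions are unique, we obtain a smooth solution on $\{t\ge t_0\}$. Undoing the time translation proves (2) for $t\ge0$, together with the energy bound.

For negative times, use the reflection
$$\phi(t,x)\mapsto\phi(-t,-x),\qquad A_\mu(t,x)\mapsto-A_\mu(-t,-x).$$
It preserves the hypotheses and the temporal gauge. It changes only the sign of $\kappa$ in case (H), and only the sign of $m$ in case (D). So the result just proved applies. The two halves join smoothly at $t=0$, because both solve (13), which determines all time derivatives from the data.

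### Step 5. Uniqueness

Let $(A,\phi)$ be any smooth solution with the given data. Solve
$$\partial_tg=gA_0,\qquad g(0,x)=1.$$
This is the equation of parallel transport along the lines $x=\text{const}$, so it has a global smooth $G$-valued solution. The gauge transform
$$\big(gAg^{-1}-(dg)g^{-1},\ g\phi\big)$$
is in the temporal gauge and has the same data. It therefore solves (13), and by Step 2 it equals the solution constructed above. $\blacksquare$

## References

1. D. Chae and K. Choe, *Global existence in the Cauchy problem of the relativistic Chern–Simons–Higgs theory*, Nonlinearity 15 (2002).
2. M. Chae and S.-J. Oh, *Small data global existence and decay for relativistic Chern–Simons equations*, Ann. Henri Poincaré 18 (2017); arXiv:1512.03039.
3. D. Eardley and V. Moncrief, *The global existence of Yang–Mills–Higgs fields in 4-dimensional Minkowski space, I*, Comm. Math. Phys. 83 (1982).
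4. V. Georgiev, *Global solution of the system of wave and Klein–Gordon equations*, Math. Z. 203 (1990).
5. W. Gordon, *Der Strom der Diracschen Elektronentheorie*, Z. Phys. 50 (1928).
6. S. Klainerman, *Global existence of small amplitude solutions to nonlinear Klein–Gordon equations in four space-time dimensions*, Comm. Pure Appl. Math. 38 (1985).
7. S. Klainerman, *The null condition and global existence to nonlinear wave equations*, Lectures in Appl. Math. 23 (1986), 293–326.
8. S.-J. Oh and F. Pusateri, *Decay and scattering for the Chern–Simons–Schrödinger equations*, Int. Math. Res. Not. 2015, no. 24, 13122–13147.
9. M. Psarelli, *Maxwell–Dirac equations in four-dimensional Minkowski space*, Comm. Partial Differential Equations 30 (2005).
10. J. Rauch, *Hyperbolic Partial Differential Equations and Geometric Optics*, Graduate Studies in Mathematics 133, AMS, 2012.
11. S. Selberg and A. Tesfahun, *Global well-posedness of the Chern–Simons–Higgs equations with finite energy*, Discrete Contin. Dyn. Syst. 33 (2013); arXiv:1201.0975.
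12. D. Wei and S. Yang, *Asymptotic decay for the Chern–Simons–Higgs equations*, arXiv:2401.13949.
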